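\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{operation}{Operation}
\newenvironment{proof}{{\sc Proof. }}{\hfill$\Box$\vspace{0.15in}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\val}{\mathrm{val}}

\title{Approximating the maximum weight internal spanning tree\\ below ratio two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the maximum weight internal spanning tree problem, we are given a connected vertex-weighted graph
and look for a spanning tree whose non-leaf vertices have the largest total weight.
The problem contains the Hamiltonian path problem and is APX-hard.
To our knowledge, the best previous approximation ratio on general graphs is $2$,
and smaller ratios were known only for unit weights or for special graph classes.
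We present a deterministic $(\frac{27}{19}+\epsilon)$-approximation algorithm for general graphs, where $\frac{27}{19}<1.4211$,
whose running time is polynomial in the input size and $1/\epsilon$.
On graphs of maximum degree three its ratio is $\frac43+\epsilon$.
The algorithm locally improves a fractional spanning tree, makes it sparse, and rounds it.
The analysis is an amortization that uses vertex prices supplied by the local optimum.
\end{abstract}

\section{Introduction}
A vertex of a tree is {\em internal} if its degree is at least two.
The Maximum Internal Spanning Tree ({\sc MIST}) problem asks for a spanning tree of a connected graph with as many internal vertices as possible.
A spanning tree on $n$ vertices has $n-2$ internal vertices exactly when it is a Hamiltonian path, so the problem is NP-hard;
it is also APX-hard~\cite{LZW21}.
In the weighted version, denoted as {\sc MwIST}, every vertex has a nonnegative weight
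and the goal is to maximize the total weight of the internal vertices.

For {\sc MIST}, the first approximation algorithms had ratio $2$~\cite{PS03,SW08}.
Later results include the ratios $5/3$ by Knauer and Spoerhase~\cite{KS15},
$3/2$ by Li et al.~\cite{LCC17}, $4/3$ by Li, Zhu and Wang~\cite{LZW21}, and $17/13$ by Chen et al.~\cite{CHG18}.

Progress on {\sc MwIST} has been slower.
Salamon~\cite{Sal09} gave a $(2\Delta-3)$-approximation algorithm, where $\Delta$ is the maximum degree.
Knauer and Spoerhase~\cite{KS15} obtained the first constant ratio, $3+\epsilon$, by local search.
Chen, Lin, Wang, Chen and Wang~\cite{CLW19} bounded the optimum by a maximum weight matching
and obtained the ratio $2$ on general graphs and $12/7$ on claw-free graphs.
They asked whether these ratios can be improved.
Biniaz~\cite{Bin22} achieved $5/3+\epsilon$ on claw-free graphs and $4/3+\epsilon$ on cubic graphs.
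We are not aware of any previous ratio below $2$ for general graphs.

We answer the question for general graphs with a deterministic $(\frac{27}{19}+\epsilon)$-approximation algorithm, denoted as {\sc Approx}.
This also improves the ratio for claw-free graphs.
The guarantee holds against the natural linear programming relaxation, whose integrality gap is therefore at most $27/19$.
On graphs of maximum degree three, the same algorithm has ratio $\frac43+\epsilon$.

Two of our tools are known.
The first is the maximum entropy rounding of a fractional spanning tree, due to Asadpour et al.~\cite{AGM17}.
Under this rounding the degree of a vertex is distributed as a sum of independent Bernoulli variables~\cite{BBL09},
a fact used for the traveling salesman problem by Oveis Gharan, Saberi and Singh~\cite{OSS11}.
It implies that a vertex of fractional degree two becomes internal with probability at least $1-1/e$,
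and with probability at least $19/27$ if only four of its edges have positive value.
The second tool is Goemans's theorem~\cite{Goe06} that extreme points of degree-constrained spanning tree polytopes are sparse,
so that an {\em average} vertex has fewer than four such edges.

The difficulty is that this average ignores the weights, which may be concentrated on a few vertices with many edges.
We overcome it through the choice of the fractional tree.
Instead of solving the relaxation, we locally improve a smooth concave function of the degrees,
in the spirit of non-oblivious local search~\cite{KMS98,FW14} and with steps of the Frank--Wolfe type~\cite{FW56}.
At termination, the derivatives of this function define vertex prices,
under which no spanning tree is noticeably more expensive than the fractional tree.
The sparse support is covered by two spanning trees, and so the sparsity bound remains valid when the vertices are weighted by their prices.
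An amortization then converts this into a guarantee for the original weights.

Section 2 fixes the notation and states the results that we quote.
Section 3 presents and analyzes {\sc Approx}.
Section 4 treats graphs of maximum degree three, and Section 5 lists some open questions.

\section{Preliminaries}
We fix a connected simple graph $G=(V,E)$ with $n\ge3$ vertices and rational weights $w_v\ge0$.
For a spanning tree $T$, let $d_v(T)$ be the degree of $v$ in $T$, and let $\val(T)$ be the total weight of the vertices with $d_v(T)\ge2$.
The maximum of $\val(T)$ is denoted as $\OPT$.

A vertex of degree one in $G$ is never internal, so we reset its weight to $0$.
Let $W=\sum_v w_v$; we may assume $W>0$.
Every vertex of positive weight is internal in some spanning tree, since any two of its edges extend to one.
Hence
\begin{equation}\label{eq:W}
W\le n\cdot\OPT.
\end{equation}

Let $\delta(v)$ be the set of edges incident at $v$, and let $E[S]$ be the set of edges with both ends in $S\subseteq V$.
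For $x\in\mathbb{R}^E$ and $F\subseteq E$ we write $x(F)=\sum_{e\in F}x_e$ and $d_v(x)=x(\delta(v))$.
We identify a spanning tree with its incidence vector.
A {\em fractional spanning tree} is a point in the convex hull $P$ of the spanning trees of $G$.
By Edmonds~\cite{Edm71},
\[
P=\{x\ge0:\ x(E)=n-1,\ \ x(E[S])\le|S|-1\mbox{ for all }\emptyset\ne S\subseteq V\}.
\]
These constraints can be separated in polynomial time.
Consequently, an extreme point of a nonempty intersection of $P$ with explicitly given rational hyperplanes can be found in polynomial time~\cite{GLS88}.

Every $x\in P$ satisfies $d_v(x)\ge1$ for all $v$.
The {\em support} of $x$ is the graph on $V$ formed by the edges with $x_e>0$.
It is connected, and $x$ is a convex combination of its spanning trees.
We compare our solution with the relaxation
\begin{equation}\label{eq:LP}
\LP=\max_{x\in P}\ \sum_{v\in V}w_v\min\{1,\,d_v(x)-1\}\ \ge\ \OPT.
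\end{equation}

A nonempty set $S$ is {\em tight} for $x\in P$ if $x(E[S])=|S|-1$.
A family of sets is {\em laminar} if any two of its members are disjoint or nested.
We quote the following two results.

\begin{lemma}\label{lem:uncross}
{\em (Uncrossing; see~\cite{Goe06} or~\cite[Section 4.1]{LRS11})}
Let $x\in P$ have support $H$.
There is a laminar family $\mathcal L$ of tight sets such that, for every tight set $S$,
the incidence vector of $E[S]\cap E(H)$ is a linear combination of the incidence vectors of $E[L]\cap E(H)$, $L\in\mathcal L$.
\end{lemma}

\begin{lemma}\label{lem:NW}
{\em (Nash-Williams~\cite{Nas64})}
If every nonempty vertex set $U$ of a graph spans at most $2|U|-2$ edges, then the edges of the graph can be covered by two forests.
\end{lemma}

Let $H$ be a connected spanning subgraph of $G$ with a number $\lambda_e>0$ on each edge.
Put $\lambda^T=\prod_{e\in T}\lambda_e$ and $Z(\lambda)=\sum_T\lambda^T$, where $T$ ranges over the spanning trees of $H$.
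A {\em $\lambda$-random tree} of $H$ equals $T$ with probability $\lambda^T/Z(\lambda)$.
By the matrix-tree theorem, $Z(\lambda)$ is the determinant of the $\lambda$-weighted Laplacian of $H$ with the row and column of any one vertex removed.

For an integer $k\ge1$ define
\[
g_k(y)=1-\Big(1-\frac yk\Big)^k,\qquad 0\le y\le k.
\]
Note that $0\le g_k'(y)\le1$.
The next lemma follows from the Bernoulli decomposition mentioned in the introduction; we include a direct proof.

\begin{lemma}\label{lem:bernoulli}
Let $T$ be a $\lambda$-random tree of $H$, let $v$ have degree $s$ in $H$, and let $k\ge\max\{s-1,1\}$ be an integer.
Then $\Pr[d_v(T)\ge2]\ge g_k(\Ex[d_v(T)]-1)$.
\end{lemma}
\begin{proof}
Let $A$ be the $\lambda$-weighted Laplacian of $H-v$.
Let $D$ be the diagonal matrix indexed by $V-\{v\}$, with $D_{uu}=\lambda_{uv}$ if $uv\in E(H)$ and $D_{uu}=0$ otherwise.
Applying the matrix-tree theorem after multiplying the numbers on $\delta(v)$ by $t$ gives
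\[
\sum_T\lambda^Tt^{d_v(T)}=\det(A+tD).
\]
Both $A$ and $D$ are positive semidefinite.
Their sum $B=A+D$ has determinant $Z(\lambda)>0$, so it is positive definite.
Thus the symmetric matrix $M=B^{-1/2}DB^{-1/2}$ has rank $s$, and its nonzero eigenvalues $q_1,\ldots,q_s$ lie in $(0,1]$.
We obtain
\[
\Ex\big[t^{d_v(T)}\big]=\det\big(I+(t-1)M\big)=\prod_{i=1}^s(1-q_i+q_it).
\]
Since $d_v(T)\ge1$ always holds, this polynomial vanishes at $t=0$, and we may assume $q_s=1$.
Therefore
\[
\Ex[d_v(T)]-1=\sum_{i<s}q_i\qquad\mbox{and}\qquad\Pr[d_v(T)=1]=\prod_{i<s}(1-q_i).
\]
Pad the last product with factors equal to $1$ until it has $k$ factors.
The lemma then follows from the inequality of arithmetic and geometric means.
\end{proof}

\section{A $(\frac{27}{19}+\epsilon)$-approximation algorithm for {\sc MwIST}}
Fix a rational $\epsilon\in(0,1]$ and set
\[
\eta=\frac{\epsilon}{6n},\qquad N=\Big\lceil\frac{n^2}{\eta}\Big\rceil,\qquad\theta=\frac{\eta}{2n}.
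\]
The algorithm uses two local improvement operations.
The first one acts on a list of spanning trees $T_1,\ldots,T_N$, not necessarily distinct, with average $x=\frac1N\sum_iT_i\in P$.
Let $m(y)=\max\{2-y,0\}$, and for every vertex $v$ define
\[
y_v=d_v(x)-1\qquad\mbox{and}\qquad\mu_v=w_v\,m(y_v).
\]
We call $\mu_v\ge0$ the {\em price} of $v$.
The price of an edge $uv$ is $\mu_u+\mu_v$, and accordingly the price of $x'\in P$ is
\[
c(x')=\sum_{uv\in E}(\mu_u+\mu_v)\,x'_{uv}=\sum_{v\in V}\mu_v\,d_v(x').
\]
The prices are recomputed whenever the list changes.

\begin{operation}\label{op:replace}
Let $T$ be a spanning tree of maximum price.
If $c(T)>c(x)+\eta W$, then the {\em Replace} operation substitutes $T$ for one tree of minimum price in the list.
\end{operation}

\begin{lemma}\label{lem:replace}
Starting from any list, at most $4N/\eta$ {\em Replace} operations can be applied.
When none is applicable, $c(x')\le c(x)+\eta W$ for every $x'\in P$.
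\end{lemma}
\begin{proof}
The second statement holds because $c$ is linear and $P$ is the convex hull of the spanning trees.

For the first, let $\psi(y)=\int_0^ym(t)\,dt$ and $\Psi=\sum_vw_v\psi(y_v)$, so that $0\le\Psi\le2W$.
Since $m$ is $1$-Lipschitz, $\psi(y+h)\ge\psi(y)+m(y)h-h^2/2$ whenever $y,\,y+h\ge0$.
Suppose that $T$ replaces $T_i$.
Then $c(T_i)\le c(x)$, and $y_v$ changes by $(d_v(T)-d_v(T_i))/N$, which is at most $n/N$ in absolute value.
With the prices taken before the operation, $\Psi$ increases by at least
\[
\frac{c(T)-c(T_i)}{N}-\frac{Wn^2}{2N^2}\ \ge\ \frac{\eta W}{N}-\frac{\eta W}{2N}\ =\ \frac{\eta W}{2N}.
\]
The bound on the number of operations follows.
\end{proof}

From now on $x$, $y_v$, $\mu_v$ and $c$ refer to the final list.
The algorithm next computes an extreme point $z$ of the polytope
\[
Q=\{x'\in P:\ d_v(x')=d_v(x)\mbox{ for all }v\in V\},
\]
which is nonempty because it contains $x$.
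Let $H$ be the support of $z$.
The edge count in the next lemma is due to Goemans~\cite{Goe06}; we repeat the argument for our polytope.

\begin{lemma}\label{lem:sparse}
The graph $H$ is the union of two of its spanning trees.
In particular, $|E(H)|<2n$.
\end{lemma}
\begin{proof}
Let $\mathcal L$ be the family given by Lemma~\ref{lem:uncross} for $z$.
Fix $U\subseteq V$ with $|U|\ge2$, and let $F=E[U]\cap E(H)$.
Consider the vectors $h\in\mathbb{R}^E$ that vanish outside $F$ and satisfy
\begin{itemize}
\parskip=0pt
\item[(i)] $h(\delta(v))=0$ for every $v\in U$;
\item[(ii)] $h(E[L\cap U])=0$ for every $L\in\mathcal L$ with $2\le|L\cap U|<|U|$.
\end{itemize}
The sets $L\cap U$ in (ii), together with $U$, form a laminar family of subsets of $U$ of size at least two.
Such a family has at most $|U|-1$ members.
So (i) and (ii) consist of at most $2|U|-2$ distinct equations.

Let $h$ be a solution.
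Summing (i) gives $h(E[U])=0$, and hence $h(E[L])=h(E[L\cap U])=0$ for every $L\in\mathcal L$.
By Lemma~\ref{lem:uncross}, $h(E[S])=0$ for every tight set $S$, including $S=V$.
Moreover, $d_v(h)=0$ for all $v\in V$, and $h$ vanishes outside $E(H)$.
Thus $z\pm th\in Q$ for all sufficiently small $t>0$.
As $z$ is an extreme point, $h=0$.

The system therefore has only the zero solution, which implies $|F|\le2|U|-2$.
By Lemma~\ref{lem:NW}, two forests cover $H$.
Since $H$ is connected, each of them extends to a spanning tree of $H$.
\end{proof}

The second operation looks for a $\lambda$-random tree of $H$ whose edge probabilities are close to $z$.
It is a simple version of the procedure in~\cite{AGM17}.
Let $p_e$ denote the probability that the current $\lambda$-random tree contains the edge $e$.

\begin{operation}\label{op:scale}
For an edge $e\in E(H)$ with $p_e>z_e+\theta$, the {\em Scale} operation multiplies $\lambda_e$ by $1-\theta/2$.
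\end{operation}

\begin{lemma}\label{lem:scale}
Starting from $\lambda_e=1$ for all $e\in E(H)$, at most $8n/\theta^2$ {\em Scale} operations can be applied.
When none is applicable, the $\lambda$-random tree $T$ satisfies $\Ex[d_v(T)]\ge d_v(x)-\eta$ for every vertex $v$.
\end{lemma}
\begin{proof}
Let $\Phi=\ln Z(\lambda)-\sum_{e\in E(H)}z_e\ln\lambda_e$.
Initially $\Phi\le|E(H)|\ln2<2n$.
Since $z$ is a convex combination of spanning trees of $H$, we always have $\sum_ez_e\ln\lambda_e\le\max_T\ln\lambda^T$, and so $\Phi\ge0$.
Scaling $e$ multiplies $Z(\lambda)$ by $1-\theta p_e/2$.
Using $z_e\le1$ and $-\ln(1-a)\le a+a^2$ for $0\le a\le1/2$, the change of $\Phi$ is
\[
\ln\Big(1-\frac{\theta p_e}2\Big)-z_e\ln\Big(1-\frac\theta2\Big)\ \le\ -\frac\theta2(p_e-z_e)+\frac{\theta^2}4\ \le\ -\frac{\theta^2}4.
\]
This proves the first statement.
At termination, both $p$ and $z$ sum to $n-1$ over $E(H)$, and $d_v(z)=d_v(x)$.
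Hence
\[
d_v(x)-\Ex[d_v(T)]=\sum_{e\in E(H)\setminus\delta(v)}(p_e-z_e)\le2n\theta=\eta,
\]
which is the second statement.
\end{proof}

We remove the randomness by conditional expectations, as was done for the traveling salesman problem in~\cite{KKO23}.

\begin{lemma}\label{lem:derand}
Given $H$ and rational $\lambda$, one can deterministically find in polynomial time a spanning tree $\widehat T$
with $\val(\widehat T)\ge\Ex[\val(T)]$, where $T$ is the $\lambda$-random tree of $H$.
\end{lemma}
\begin{proof}
Let $I$ and $O$ be sets of edges such that some spanning tree of $H$ contains $I$ and avoids $O$.
For a vertex $v$, consider the polynomial $\sum_T\lambda^Tt^{d_v(T)}$, summed over all such trees.
It has degree less than $n$.
We can evaluate it at $t=1,\ldots,n$ by the matrix-tree theorem, applied to the multigraph obtained by contracting $I$ and deleting $O$,
and then recover its coefficients by interpolation.
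Doing so for all $v$ yields $\Ex[\val(T)\mid I\subseteq T,\ O\cap T=\emptyset]$.

Start with $I=O=\emptyset$ and process the edges of $H$ one at a time.
Put each edge into $I$ or into $O$, choosing among the options of positive probability one with the larger conditional expectation.
The conditional expectation never decreases, and at the end $I$ is the required tree.
\end{proof}

Figure~\ref{fig:alg} summarizes the algorithm.
A Replace operation needs one maximum weight spanning tree computation, and the probabilities $p_e$ are obtained from determinants.
By Lemmas~\ref{lem:replace} and~\ref{lem:scale}, the number of operations is polynomial in $n$ and $1/\epsilon$.
The coordinates of $x$ are multiples of $1/N$, and each $\lambda_e$ is a power of $1-\theta/2$ with a polynomially bounded exponent,
so all numbers have polynomial length.
Therefore {\sc Approx} runs in time polynomial in the input size and $1/\epsilon$.

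\begin{figure}[htb]
\begin{center}
\framebox{
\begin{minipage}{5.4in}
Algorithm {\sc Approx}:\\
Input: a connected graph $G$, vertex weights $w$, and $\epsilon\in(0,1]$;
\begin{itemize}
\parskip=0pt
\item[1.] start with $N$ copies of any spanning tree, and apply Replace as long as possible; let $x$ be the average of the final list;
\item[2.] compute an extreme point $z$ of $Q$ and its support $H$;
\item[3.] start with $\lambda_e=1$ on $E(H)$, and apply Scale as long as possible;
\item[4.] return the tree $\widehat T$ of Lemma~\ref{lem:derand}.
\end{itemize}
\end{minipage}}
\end{center}
\caption{The algorithm {\sc Approx}.\label{fig:alg}}
\end{figure}

We turn to the performance analysis, in which $T$ denotes the $\lambda$-random tree at the end of Step 3.
Let $x^*$ attain the maximum in Eq.~(\ref{eq:LP}), and let $R_1$ and $R_2$ be the two spanning trees of Lemma~\ref{lem:sparse}.
For every vertex $v$ define
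\[
b_v=\min\{1,\,d_v(x^*)-1\}\qquad\mbox{and}\qquad k_v=d_v(R_1)+d_v(R_2)-1.
\]
Thus $b_v\in[0,1]$ and $\LP=\sum_vw_vb_v$.
If $s_v$ is the degree of $v$ in $H$, then $0\le y_v=d_v(z)-1\le s_v-1$.
Lemmas~\ref{lem:bernoulli} and~\ref{lem:scale}, together with $0\le g_k'\le1$, give
\begin{equation}\label{eq:prob}
\Pr[d_v(T)\ge2]\ \ge\ g_k(y_v)-\eta\qquad\mbox{for every integer }k\ge\max\{s_v-1,1\}.
\end{equation}
This applies to $k=k_v$, because $R_1$ and $R_2$ cover $H$ and each of them has an edge at $v$.

The value $g_{k_v}(y_v)$ can be smaller than $\frac{19}{27}b_v$ for two reasons: $y_v$ may be smaller than $b_v$, or $k_v$ may be large.
The next lemma shows that, up to a small error, neither happens on average when the vertices are weighted by their prices.

\begin{lemma}\label{lem:balance}
We have
\[
\sum_{v\in V}\mu_v(y_v-b_v)\ge-\eta W\qquad\mbox{and}\qquad\sum_{v\in V}\mu_v(2y_v+1-k_v)\ge-2\eta W.
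\]
\end{lemma}
\begin{proof}
Since $y_v-b_v\ge d_v(x)-d_v(x^*)$, the first sum is at least $c(x)-c(x^*)$.
Since $2y_v+1-k_v=2d_v(x)-d_v(R_1)-d_v(R_2)$, the second sum equals $2c(x)-c(R_1)-c(R_2)$.
Now apply Lemma~\ref{lem:replace} to $x^*$, $R_1$ and $R_2$.
\end{proof}

In the amortization, a vertex $v$ starts with $27w_v\,g_{k_v}(y_v)$ units and pays
\[
\mu_v\Big(\frac{21}2(y_v-b_v)+\frac34(2y_v+1-k_v)\Big)
\]
units into a common pool; a negative payment is a withdrawal.
By Lemma~\ref{lem:balance}, the final balance of the pool is at least $-12\eta W$.
The following inequality says that every vertex is left with at least $19w_vb_v$ units.

\begin{lemma}\label{lem:key}
For every integer $k\ge1$, every $y\in[0,k]$ and every $b\in[0,1]$,
\[
27\,g_k(y)\ \ge\ 19b+m(y)\Big(\frac{21}2(y-b)+\frac34(2y+1-k)\Big).
\]
\end{lemma}
\begin{proof}
We use that $(1-y/k)^k$ is nondecreasing in $k$ for $k\ge y$, with limit $e^{-y}$.
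If $y\ge2$, then $m(y)=0$ and $27g_k(y)\ge27(1-e^{-2})>19$.
So assume $y\le2$.
The inequality is linear in $b$, and it suffices to prove it for $b=0$ and $b=1$.

For $b=0$, the right-hand side is $m(y)\big(12y-\frac34(k-1)\big)\le12\,y\,m(y)$.
On the other hand, $g_k(y)\ge1-e^{-y}\ge y-y^2/2=y\,m(y)/2$, so the left-hand side is at least $13.5\,y\,m(y)$.

For $b=1$, put $u=1-y\in[-1,1]$ and $f_k(u)=27\big(1-\frac{1-u}k\big)^k$.
The inequality becomes
\begin{equation}\label{eq:Dk}
D_k(u):=(1+u)\Big(12u+\frac34(k-3)\Big)+8-f_k(u)\ \ge\ 0.
\end{equation}

Case 1. $k\le3$.
Expanding gives
\[
D_1(u)=12u^2-\frac{33}2u+\frac{13}2,\qquad D_2(u)=\frac{21}4u^2-\frac94u+\frac12,\qquad D_3(u)=u^2(6-u).
\]
The first two quadratics have negative discriminants, and $D_3(u)\ge0$ for $u\le1$.

Case 2. $k\ge4$.
Let $f_\infty(u)=27e^{u-1}$, and choose $K$, $\beta$, $r$ and $a$ from the table below.
\[
\begin{array}{c|cccc|c}
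k & K & \beta & r & a & q(u)\\\hline
4 & 4 & 0.75 & 0.55 & 11.39 & 0.20+1.36u+6.305u^2\\
5,\,6 & 6 & 1.5 & 1.05 & 10.85 & 0.45+2.65u+6.575u^2\\
\ge7 & \infty & 3 & 1.94 & 9.93 & 1.06+5.07u+7.035u^2
\end{array}
\]
In each row $k\le K$ and $\frac34(k-3)\ge\beta$.
Writing $f=f_K$, we get
\[
D_k(u)\ \ge\ (1+u)(12u+\beta)+8-f(u).
\]
For finite $K$ we have $f(0)=27(1-1/K)^K$ and $f'(0)=f''(0)=27(1-1/K)^{K-1}$; for $K=\infty$ all three values are $27/e$.
Substituting shows that in each row
\[
f(0)\le8+r,\qquad a\le f'(0)\le12,\qquad r\le\beta.
\]
Furthermore, $0\le f^{(i)}(0)\le f'(0)$ for all $i\ge1$.
This is clear for $K=\infty$, and for finite $K$ it follows from $f^{(i+1)}(0)=\frac{K-i}{K-1}f^{(i)}(0)$ for $1\le i\le K$.

If $0\le u\le1$, the Taylor series of $f$ gives
\[
f(u)\le8+r+12(e^u-1)\le8+\beta+12u(1+u),
\]
and Eq.~(\ref{eq:Dk}) follows.

If $-1\le u\le0$, then $f'''\ge0$ on $[u,0]$ and $u+u^2/2\le0$.
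Taylor's theorem gives
\[
f(u)\le f(0)+f'(0)\Big(u+\frac{u^2}2\Big)\le8+r+a\Big(u+\frac{u^2}2\Big).
\]
Hence $D_k(u)\ge(\beta-r)+(12+\beta-a)u+(12-a/2)u^2$, which is the quadratic $q(u)$ in the table.
Its discriminant is negative in each row:
\[
1.36^2<2<4\cdot0.20\cdot6.305,\qquad 2.65^2<8<4\cdot0.45\cdot6.575,\qquad 5.07^2<26<4\cdot1.06\cdot7.035.
\]
So $q(u)>0$, and Eq.~(\ref{eq:Dk}) holds.
\end{proof}

\begin{theorem}\label{thm:main}
For every rational $\epsilon\in(0,1]$, {\sc Approx} is a deterministic $(\frac{27}{19}+\epsilon)$-approximation algorithm for {\sc MwIST},
with running time polynomial in the input size and $1/\epsilon$.
Moreover, $\LP\le\frac{27}{19}\OPT$ on every instance.
\end{theorem}
\begin{proof}
The running time was bounded above.
Using Lemma~\ref{lem:derand} and Eq.~(\ref{eq:prob}), then Lemma~\ref{lem:key}, and then Lemma~\ref{lem:balance}, we obtain
\begin{eqnarray*}
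27\,\val(\widehat T)&\ge&\sum_v27w_v\,g_{k_v}(y_v)-27\eta W\\
&\ge&19\,\LP+\frac{21}2\sum_v\mu_v(y_v-b_v)+\frac34\sum_v\mu_v(2y_v+1-k_v)-27\eta W\\
&\ge&19\,\LP-39\eta W.
\end{eqnarray*}
By Eqs.~(\ref{eq:W}) and (\ref{eq:LP}), $\eta W\le\frac\epsilon6\LP$.
Therefore
\[
\frac{\OPT}{\val(\widehat T)}\ \le\ \frac{\LP}{\val(\widehat T)}\ \le\ \frac{27}{19-6.5\epsilon}\ \le\ \frac{27}{19}+\epsilon.
\]
Since $\val(\widehat T)\le\OPT$ and $\epsilon$ can be arbitrarily small, the last statement follows as well.
\end{proof}

We remark that Step 2 cannot be omitted from the rounding.
In the complete graph with unit weights, the point $x_e=2/n$ is optimal both for the relaxation and for the function $\Psi$.
The $\lambda$-random tree with these edge probabilities is the uniform spanning tree.
In it, a vertex is a leaf with probability $(1-1/n)^{n-2}$, which tends to $1/e>8/27$.

\section{A $(\frac43+\epsilon)$-approximation algorithm for subcubic graphs}
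When $G$ has maximum degree at most three, every vertex has at most three edges in $H$,
and only the first inequality of Lemma~\ref{lem:balance} is needed.
The resulting ratio is the one that Biniaz~\cite{Bin22} obtained for cubic graphs, with vertices of degree one and two now allowed.

\begin{lemma}\label{lem:cubic}
For all $y\in[0,2]$ and $b\in[0,1]$, we have $g_2(y)\ge\frac34b+\frac12m(y)(y-b)$.
\end{lemma}
\begin{proof}
Here $g_2(y)=y-y^2/4$ and $m(y)=2-y$.
The difference of the two sides is linear in $b$.
It equals $y^2/4$ at $b=0$ and $(y-1)^2/4$ at $b=1$.
\end{proof}

\begin{theorem}\label{thm:cubic}
On graphs of maximum degree at most three, {\sc Approx} is a $(\frac43+\epsilon)$-approximation algorithm for {\sc MwIST}.
\end{theorem}
\begin{proof}
Eq.~(\ref{eq:prob}) holds with $k=2$ at every vertex.
By Lemmas~\ref{lem:derand}, \ref{lem:cubic} and~\ref{lem:balance},
\[
\val(\widehat T)\ \ge\ \frac34\LP+\frac12\sum_v\mu_v(y_v-b_v)-\eta W\ \ge\ \frac34\LP-\frac32\eta W\ \ge\ \frac{3-\epsilon}4\LP.
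\]
Finally, $\frac4{3-\epsilon}\le\frac43+\epsilon$ for $\epsilon\le1$.
\end{proof}

\section{Conclusion}
We lowered the approximation ratio for {\sc MwIST} on general graphs from $2$ to $\frac{27}{19}+\epsilon$.
The main step was to turn the unweighted sparsity of an extreme point into a weighted statement, by means of the prices at a local optimum.

The constant comes from $g_3(1)=19/27$, that is, from a vertex of fractional degree two with four edges in the support.
We do not know whether our analysis is tight, nor the exact integrality gap of the relaxation~(\ref{eq:LP}).
A natural next goal is the ratio $4/3$ on all graphs.
Another is the directed version, which asks for a spanning out-tree;
the proof of Lemma~\ref{lem:bernoulli} relies on the symmetry of the Laplacian and does not carry over.

\end{document}
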